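\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathcal{E}}
\def\tM{\tilde M}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\Kk}[1]{``$#1$-K\"ahler''}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Arbitrary proper modifications]{Generalized $p$-K\"ahler properties under arbitrary proper modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C55; Secondary 32J27, 32U40}
\keywords{Balanced manifold, $p$-K\"ahler manifold, modification, blow-up, regularization of currents.}

\begin{abstract}
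Let $f:\tM\to M$ be a proper modification of complex manifolds. We prove that $\tM$ is balanced if and only if $M$ is, with no compactness assumption on the manifolds or on the center. The same holds for the generalized balanced conditions, with control of the cohomology classes, and these conditions descend along every proper surjective holomorphic map. For arbitrary $p$ and compact center, we give a necessary and sufficient condition for a generalized $p$-K\"ahler property to pass from $M$ to $\tM$; for a blow-up, the condition is that the exceptional divisor has the property. Finally, in every dimension $n\ge7$ we construct a Moishezon manifold which is $2$-K\"ahler but not $3$-K\"ahler. This disproves a conjecture of Alessandrini and Bassanelli.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\tM\to M$ be a proper modification of $n$-dimensional complex manifolds, with center $Y$ and exceptional set $E$, and let $1\le p\le n-1$. Following Alessandrini \cite{A}, we write \Kk{p} for any one of four properties: $p$-K\"ahler (K), weakly $p$-K\"ahler (WK), $p$-symplectic (S), $p$-pluriclosed (PL). Each asks for a transverse $(p,p)$-form which is ``closed'' in a suitable sense. The pull-back of such a form may degenerate along $E$, and its push-forward may be singular along $Y$. We study when these defects can be repaired.
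\medskip

For $p=n-1$ and \emph{compact} manifolds, they always can. This is due to Alessandrini and Bassanelli in case K, that is, for balanced metrics \cite{AB1,AB2,AB3}, to Popovici in case S \cite{Po}, and to Alessandrini in general (\cite{A}, Theorems 4.1 and 4.3). For the cohomology classes see \cite{AB2}, \cite{X} and \cite{A}, Proposition 5.1; for compact singular spaces see the recent work of Fu and Xia \cite{FX}. The proofs for manifolds rest on the duality between forms and positive currents, which needs compactness. In the non-compact case, Theorem 6.2 of \cite{A} gives one implication in case K. It assumes that $Y$ is compact and that the groups $H^j(\tM,\Omega^r)$, $j\ge1$, are finite dimensional, and it produces metrics only on relatively compact sets.

Our main result (Theorem \ref{main}) removes all these restrictions: {\it for every proper modification, $\tM$ is \Kk{(n-1)} if and only if $M$ is, and $f_*$ maps the classes of \Kk{(n-1)} forms on $\tM$ onto those on $M$.} The proof uses neither duality nor resolution of singularities. To pass from $M$ to $\tM$, we add families of small discs whose boundaries avoid $E$. For the converse we prove a regularization theorem (Theorem \ref{reg}): {\it a strictly positive ``closed'' $(n-1,n-1)$-current with locally $L^q$ coefficients, $q>1$, is ``cohomologous'' to a smooth strictly positive form.} It also shows that {\it the image of a balanced manifold under a proper surjective holomorphic map is balanced} (Theorem \ref{down}), which Michelsohn \cite{Mi} proved for submersions.
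\medskip

For $p<n-1$ there is no such invariance (Example 6.1). It is proved in \cite{A}, Theorems 3.1 and 3.2, that the property passes to the blow-up at a point, and for $p=1$ to the blow-up along a compact submanifold; the case $1$PL is due to Fino and Tomassini \cite{FT}. We give an exact criterion for every $p$ (Theorems \ref{crit} and \ref{blow}): {\it if $M$ is \Kk{p} and $Y$ is compact, then $\tM$ is \Kk{p} if and only if a neighborhood of $E$ is; for a blow-up, if and only if $E$ is.} The form can be chosen in the expected class, so the hypothesis $p>\dim Y$ in Theorem 5.2 of \cite{A} is unnecessary.

In terms of the center of a blow-up, the criterion leads to \Kk{q} conditions on $Y$ for a whole range of $q$. These would reduce to a single condition if every $q$-K\"ahler manifold were $(q+1)$-K\"ahler. That implication is the Alessandrini--Bassanelli conjecture, recorded as open in \cite{MM}. We show in the last section that it is false (Theorem \ref{ex}).

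\section{Preliminaries}

Manifolds are second countable; $M$ and $\tM$ are connected, of dimension $n\ge2$. A proper modification is a proper holomorphic map $f:\tM\to M$ which sends $\tM-E$ biholomorphically onto $M-Y$, where $Y$ and $E=f^{-1}(Y)$ are nowhere dense analytic sets. We have $f_*f^*\alpha=\alpha$ for smooth forms $\alpha$.

A \emph{$p$-plane} is a complex $p$-dimensional subspace of a tangent space. A real $(p,p)$-form is \emph{positive on} a $p$-plane if it restricts to a positive volume form, and \emph{transverse} if it is positive on all $p$-planes. By means of a Hermitian metric we regard such forms as continuous functions of the $p$-plane.

\begin{defn}[see \cite{A}]
A real $(p,p)$-form $T$ is \emph{``closed''} if, according to the case considered,
\begin{itemize}
\item[(K)] $dT=0$;
\item[(WK)] $\de T=\ddb\sigma$ for some $(p,p-1)$-form $\sigma$;
\item[(S)] $T$ is the $(p,p)$-component of a $d$-closed real $2p$-form;
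\item[(PL)] $\ddb T=0$.
\end{itemize}
It is \emph{``exact''} if $T=i\ddb R$ in case K, and $T=\de\overline u+\db u$ in the other cases; we call $R$ or $u$ a potential. The same words apply to currents, with currents as auxiliary data. Two currents are \emph{``cohomologous''} if their difference is ``exact''. A \emph{\Kk{p} form} is a ``closed'' transverse form, and a \emph{\Kk{p} manifold} is a manifold carrying one.
\end{defn}

In each statement the case is fixed throughout. Every manifold of dimension $\le p$ is trivially \Kk{p}, and every manifold is \Kk{0}. ``Exact'' implies ``closed'', which implies $\ddb$-closed. Pull-back of forms, proper push-forward, and products with $d$-closed real $(j,j)$-forms preserve ``closedness''.

To treat the four cases together, we consider three kinds of real \emph{cycles}, each with its boundary operator $D$:
\begin{itemize}
\item[(a)] bidegree $(p,p)$, $dT=0$, with $DR=i\ddb R$;
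\item[(b)] degree $2p$, $dT=0$, with $DR=dR$;
\item[(c)] bidegree $(p,p)$, $\ddb T=0$, with $Du=\de\overline u+\db u$.
\end{itemize}
A ``closed'' $T$ is a cycle (a) in case K, a cycle (c) in case PL, and the $(p,p)$-component of a cycle (b) in case S. In case WK, $T-\db\sigma-\de\overline\sigma$ is a cycle (a).

The corresponding Bott--Chern, de Rham and Aeppli groups can be computed with forms or with currents (see \cite{A}, Section 2). Hence every ``closed'' current is ``cohomologous'' to a smooth ``closed'' form, and a smooth form which is ``exact'' as a current has a smooth potential. It follows that a smooth form which is ``closed'' as a current is ``closed'' as a form.

We shall often use the following immediate consequence of compactness.

\begin{lem}\label{cpt}
Let $a,b$ be continuous functions on a compact space, with $b\ge0$ and $a>0$ on $\{b=0\}$. Then $a+Cb>0$ for all large $C$.
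\end{lem}

On $\C^n$ put $\omega_0=i\sum dz_j\wedge d\overline z_j$, let $\Lambda$ be the adjoint of $\omega_0\wedge\cdot$, and let $\Delta=\sum\de_j\db_j$ act on coefficients. The K\"ahler identity $\db^*=-i[\Lambda,\de]$ gives
\begin{equation}\label{kid}
\Delta T=i\ddb\Lambda T+i\Lambda\ddb T+i\db\Lambda\de T-i\de\Lambda\db T .
\end{equation}
Let $N$ be the Newton kernel, $\Delta N=\delta_0$. Given a radial probability density $\rho$ supported in $\{|x|\le\delta\}$, put $G=N*\rho-N$. This function is radial, and its radial derivative at radius $r$ is a constant times $r^{1-2n}\int_{|x|>r}\rho$. Thus
\begin{equation}\label{G}
\begin{gathered}
\Delta G=\rho-\delta_0,\qquad G=0\ \text{ for }|x|\ge\delta,\\
|G|\le C|x|^{2-2n},\qquad|\nabla G|\le C|x|^{1-2n},
\end{gathered}
\end{equation}
where $C$ depends only on $n$. If $\rho$ is smooth, $G$ is smooth outside $0$.

\begin{lem}\label{sm}
Let the current $T$ be a cycle of kind {\rm(a)}, {\rm(b)} or {\rm(c)}, smooth on an open set $V$. Then $T=\alpha+DR$, where $\alpha$ is a smooth cycle and $R$ is smooth on $V$.
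\end{lem}

\begin{proof}
In a chart there is a constant coefficient operator $Q$ with $\Delta T=DQT$ for all cycles $T$. By \eqref{kid} we can take $Q=\Lambda$ in (a) and $Q=i\Lambda\de-\frac i2\de\Lambda$ in (c); in (b) we take a multiple of $d^*$.

Let $K$ be compact in a coordinate ball $B$, and let $\chi\in C_0^\infty(B)$ equal $1$ near $K$. Take $\rho$ smooth and $\delta$ small. The cycle $T+D(\chi\,G*QT)$ equals $\rho*T$ near $K$, so it is smooth there. The potential $\chi\,G*QT$ is smooth wherever $T$ is. Apply this operation successively to a locally finite family of pairs $K_k\subset B_k$ such that the $K_k$ cover the manifold.
\end{proof}

\section{Regularization of currents of bidimension $(1,1)$}

We call a real $(n-1,n-1)$-current $T$ \emph{admissible} if every point has a coordinate neighborhood on which $T$ has $L^q$ coefficients for some $q>1$, and $T\ge\epsilon\,\omega_0^{n-1}$ for some $\epsilon>0$.

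\begin{thm}\label{reg}
On any complex manifold $M$, every admissible ``closed'' current is ``cohomologous'' to an \Kk{(n-1)} form.
\end{thm}

For closed $(1,1)$-currents, results of this kind go back to Miyaoka \cite{My} and Demailly \cite{D}. As in Demailly's work, we shall absorb first order errors by the Cauchy--Schwarz inequality. In our bidegree there is no maximum of potentials to glue with; we use instead a singular convolution kernel in the gluing region.

\begin{prop}\label{loc}
Let $T$ be an admissible ``closed'' current, smooth near a closed set $A$, and let $K$ be a compact subset of a coordinate ball $B$. Then there is an admissible current $T''$, smooth near $A\cup K$, such that $T''-T$ is ``exact'' with a potential compactly supported in $B$.
\end{prop}

\begin{proof}
On $B$ we identify $T$ with a Hermitian matrix $(T_{jk})$ by
$$\Big(T,\ i\sum S_{jk}\,dz_j\wedge d\overline z_k\Big)=\int\sum T_{jk}S_{jk}.$$
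We write $T(\xi,\eta)=\sum T_{jk}\xi_j\overline\eta_k$ and $t=\sum T_{jj}$, and $I$ is the identity matrix. Put $\tau(T)_k=\sum_j\de_jT_{jk}$. Then $dT=0$ means $\tau(T)=0$, and $\ddb T=0$ means $\sum_k\db_k\tau(T)_k=0$.
\medskip

{\it Step 1: an ``exact'' current.} For a Hermitian matrix $H$ and a vector $w$ of distributions, define
\begin{align*}
L(H)_{jk}&=\Delta H_{jk}-\db_j\tau(H)_k-\de_k\overline{\tau(H)_j}+\delta_{jk}\sum_m\db_m\tau(H)_m,\\
J(w)_{jk}&=\db_jw_k-\delta_{jk}\sum_m\db_mw_m .
\end{align*}
Their values on the test form $S$ are, respectively,
\begin{gather*}
\sum_{j,k,l}\big(H_{jk},\ \de_l\db_lS_{jk}-\de_j\db_lS_{lk}-\de_l\db_kS_{jl}+\de_j\db_kS_{ll}\big),\\
\sum_{j,k}\big(w_k,\ \db_kS_{jj}-\db_jS_{jk}\big).
\end{gather*}
The test functions here are coefficients of $\ddb S$ and of $\db S$. So $L(H)$ is $i\ddb$-exact and $J(w)$ is $\db$-exact, with potentials supported in $\supp H$ and $\supp w$.

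For a real $\chi\in C_0^\infty(B)$, put $b_k=\sum_l(\de_l\chi)T_{lk}$, $e=\sum_{l,m}(\de_l\db_m\chi)T_{lm}$ and
$$(W_\chi)_{jk}=\Delta(\chi T_{jk})-\db_jb_k-\de_k\overline{b_j}+\delta_{jk}\,e .$$
With $w=\chi\tau(T)$ we have $\tau(\chi T)=b+w$. Since $\ddb T=0$, we also have $\sum\db_m\tau(\chi T)_m=e+2\,\mathrm{Re}\sum\db_mw_m$. Therefore
$$W_\chi=L(\chi T)+J(w)+J(w)^*,$$
where $*$ denotes the conjugate transpose. In case K, $w=0$. So in every case $W_\chi$ is ``exact'', with a potential supported in $\supp\chi$. For $\rho,G$ as in \eqref{G},
\begin{equation}\label{GW}
(G*W_\chi)_{jk}=\rho*(\chi T_{jk})-\chi T_{jk}-(\db_jG)*b_k-(\de_kG)*\overline{b_j}+\delta_{jk}\,G*e .
\end{equation}

{\it Step 2: two convolutions.} Choose $\theta\in C_0^\infty(B)$ with $0\le\theta\le1$ and $\theta=1$ near $K$. Put
$$\chi_1=\theta,\qquad\chi_2=\theta(1-\theta),\qquad\Sigma=\supp\chi_2 .$$
The derivatives of $\chi_1,\chi_2$ vanish outside $\Sigma$, and $\Sigma\cap K=\emptyset$. A non-negative function $v$ on $\C^n$ with bounded second derivatives satisfies $|\nabla v|^2\le Cv$. Applying this to $\theta$ and $1-\theta$, we get
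\begin{equation}\label{gl}
|\nabla\chi_1|^2+|\nabla\chi_2|^2\le C\chi_2 .
\end{equation}

Choose $\psi\in C_0^\infty(B-K)$ with $\psi\ge0$ and $\psi=1$ on $\Sigma$, and a compact neighborhood $B'\subset B$ of $\supp\theta\cup\supp\psi$. Fix $\epsilon>0$ and $1<q<2$ such that $T\ge\epsilon I$ and $t\in L^q$ on $B'$. Put
$$a=(q-1)/4,\qquad g=\psi\,t^q\in L^1 .$$
Fix $0<r<1$ so small that the $3r$-neighborhood of $\supp\theta\cup\supp\psi$ lies in $B'$, that $3r<\mathrm{dist}(K,\supp\psi)$, and that $T$ is smooth on the $3r$-neighborhood of $A\cap B'$. From now on $0<\delta<r$, and constants do not depend on $\delta$.

Let $\rho_1$ be a smooth radial probability density supported in $\{|x|\le\delta\}$. Let $\rho_2$ be the probability density $c\,\delta^{-a}|x|^{a-2n}$ on $\{|x|<\delta\}$. Call $G_1,G_2$ the corresponding kernels, and put $T'=T+G_1*W_{\chi_1}+G_2*W_{\chi_2}$. By \eqref{GW},
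\begin{equation}\label{T1}
T'=(1-\theta)^2T+\rho_1*(\chi_1T)+\rho_2*(\chi_2T)+F,
\end{equation}
where $F$ collects the terms containing $b$ and $e$.

Let $|\xi|=1$. Since $T\ge0$, \eqref{gl} gives for both cut-off functions
$$\Big|\sum b_k\overline\xi_k\Big|=|T(\de\chi_i,\xi)|\le C\,t^{1/2}\big(\chi_2T(\xi,\xi)\big)^{1/2}.$$
Moreover $|e|\le Ct$, and $b,e$ vanish outside $\Sigma$. For $|x|<\delta$, \eqref{G} gives
$$|\nabla G_i|^2/\rho_2+|G_i|\le C\delta^a|x|^{2-a-2n}.$$
So the inequality $2uv\le\lambda u^2+\lambda^{-1}v^2$, with $\lambda$ a small multiple of $\rho_2(x-y)$, yields for almost every $x$
$$|F(\xi,\xi)|(x)\le\tfrac12\,\rho_2*\big(\chi_2T(\xi,\xi)\big)(x)+C\delta^a\int_{y\in\Sigma,\ |x-y|<\delta}|x-y|^{2-a-2n}\,t(y)\,dy .$$
For $0<s\le1$ and $t\ge0$ we have $t\,s^{2-a}\le t^qs^{2+a}+s$. Indeed the first term suffices if $t\ge s^{-1/2}$, because then $t^{q-1}\ge s^{-2a}$, and the second suffices otherwise. Let $k(x)=|x|^{2+a-2n}$ for $|x|<r$, and $k=0$ elsewhere. Since $|x|^{1-2n}$ is locally integrable, we obtain
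\begin{equation}\label{F}
F\ge-\tfrac12\,\rho_2*(\chi_2T)-C_1\delta^a\,(k*g+1)\,I .
\end{equation}

{\it Step 3: removing the unbounded error.} Put $\mu=n-2-a/2$; note that $\mu\ne0$. Let $u$ be a real function supported in $\{|x|<2r\}$, smooth outside $0$, and equal to $-|x|^{-2\mu}/\mu$ for $|x|\le r$. Put
$$P=i\ddb(u\,\omega_0^{n-2}).$$
For $0<|x|<r$, the eigenvalues of $i\ddb u$ are $k(x)\cdot(1,\dots,1,-\mu)$. Those of $P$ are, up to a positive constant, the sums of $n-1$ of them, namely $(n-1)k(x)$ and $\frac a2k(x)$. Since the degree of homogeneity $2+a-2n$ exceeds $-2n$, the current $P$ has no singular part at $0$, and $P\in L^{q'}$ for some $q'>1$. Thus $P\ge(c_2k-C_2)I$ on $\C^n$, with $c_2>0$. Define
$$T''=T'+C_1c_2^{-1}\delta^a\,P*g .$$
Then $T''-T$ is ``exact'', with a potential compactly supported in $B'$. By \eqref{T1} and \eqref{F}, on $B'$ we have
$$T''\ge\Big(\epsilon\big[(1-\theta)^2+\rho_1*\chi_1+\tfrac12\rho_2*\chi_2\big]-C_3\delta^a\Big)I .$$
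As $\delta\to0$, the square bracket tends uniformly to $1-\chi_2/2\ge7/8$. So $T''\ge\frac\epsilon2I$ on $B'$ for small $\delta$.
\medskip

{\it Step 4: regularity.} The kernels $\rho_i,G_i,\nabla G_i$ are integrable, so $T'\in L^q(B')$. Also $P*g\in L^{q'}$. Hence $T''$ is admissible. Near $K$ we have $T''=\rho_1*(\chi_1T)$, which is smooth. Finally, all our kernels are supported in $\{|x|<2r\}$, and the functions convolved with them are smooth on the $3r$-neighborhood of $A\cap B'$; for $g$ this uses $t>0$. So $T''$ is smooth near $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Cover $M$ by compact sets $K_k\subset B_k$, where the coordinate balls $B_k$ form a locally finite family. Apply Proposition \ref{loc} successively, with $K=K_k$ and $A=K_1\cup\dots\cup K_{k-1}$. The resulting sequence is locally stationary, and the sum of the potentials is locally finite. The limit is therefore a smooth transverse form ``cohomologous'' to $T$. It is ``closed'' as a current, hence as a form.
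\end{proof}

\section{Modifications of arbitrary manifolds}

\begin{thm}\label{main}
Let $f:\tM\to M$ be a proper modification of $n$-dimensional complex manifolds. Then $\tM$ is \Kk{(n-1)} if and only if $M$ is. More precisely, $f_*$ maps the set of classes of \Kk{(n-1)} forms on $\tM$ onto the corresponding set for $M$. Classes are taken in Bott--Chern cohomology in case {\rm K}, and in Aeppli cohomology in the other cases.
\end{thm}

This is the combination of the next two results.

\begin{prop}\label{up}
For every \Kk{(n-1)} form $\Omega$ on $M$ there is an \Kk{(n-1)} form $\Gamma$ on $\tM$ such that $f_*\Gamma-\Omega$ is $i\ddb$-exact.
\end{prop}

\begin{proof}
{\bf Claim.} Let $V\subset T_x\tM$ be an $(n-1)$-plane, and let $B$ be a coordinate ball containing $f(x)$. There are real $(n-1,n-1)$-forms $A,\Theta$, compactly supported in $f^{-1}(B)$, and a constant $C>0$, such that:
\begin{enumerate}
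\item $A\ge0$, and $A$ is positive on $V$;
\item $d\Theta=0$ and $\Theta\ge A-Cf^*\Omega$;
\item $f_*\Theta=i\ddb R$, with $R$ compactly supported in $B$.
\end{enumerate}

To prove the Claim, choose coordinates $(w',w_n)$ centered at $x$, on a polydisc mapped into $B$, such that the $w_n$-axis is transversal to $V$ and is not contained in $E$. For a small $r$, and then a small $r'$, the set $\{|w'|\le r',\ r\le|w_n|\le2r\}$ does not meet $E$. Take non-negative smooth functions $\chi(w')$ and $\kappa(w_n)$, supported in $\{|w'|<r'\}$ and $\{|w_n|<2r\}$, with $\chi(0)>0$ and $\kappa=1$ for $|w_n|\le r$. Put
$$A=\chi(w')\kappa(w_n)\bigwedge_{j<n}i\,dw_j\wedge d\overline w_j .$$
Then (1) holds, and $\supp dA$ does not meet $E$. So the current $S=f_*A$ has compact support in $B$, and $dS$ is smooth.

Take $\rho,G$ as in \eqref{G}, with $\rho$ smooth and $\delta$ small, and put $R=-G*\Lambda S$. Convolve \eqref{kid}, written for $S$, with $G$. Since $\de S$, $\db S$ and $\rho*S$ are smooth, we find
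$$i\ddb R=S+\gamma,$$
where $\gamma$ is a smooth real form compactly supported in $B$. Put $\Theta=A+f^*\gamma$. Then (3) holds, so $d\Theta=0$ outside $E$, and hence everywhere. Since $\gamma\ge-C\Omega$ for some $C$, (2) holds too. The Claim is proved.
\medskip

Cover $M$ by compact sets $K\subset B$, with the balls $B$ locally finite. The $(n-1)$-planes over each $f^{-1}(K)$ form a compact set, so finitely many applications of the Claim suffice for each $K$. We get a countable locally finite family $(A_k,\Theta_k,C_k)$ such that every $(n-1)$-plane has some $A_k$ positive on it. Choose $\epsilon_k>0$ with $\sum\epsilon_kC_k\le1$. Then
$$\Gamma:=f^*\Omega+\sum\epsilon_k\Theta_k\ \ge\ \sum\epsilon_kA_k$$
is transverse and ``closed'', and $f_*\Gamma-\Omega=i\ddb\sum\epsilon_kR_k$.
\end{proof}

\begin{thm}\label{down}
Let $g:X\to M$ be a proper surjective holomorphic map of connected manifolds, with $\dim X=m\ge n$. If $\Omega$ is an \Kk{(m-1)} form on $X$, then $g_*\Omega$ is ``cohomologous'' to an \Kk{(n-1)} form on $M$.
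\end{thm}

\begin{proof}
The current $g_*\Omega$ is ``closed'' and has bidimension $(1,1)$. By Theorem \ref{reg} it suffices to prove that it is admissible.

Locally its coefficients are measures, dominated by a finite sum of direct images of Lebesgue measure on closed coordinate balls $K\subset X$, each mapped into a chart of $M$. Fix such a $K$. Since $g$ has generic rank $n$, after renumbering the coordinates the map $h=(g,x_{n+1},\dots,x_m)$ has Jacobian $J\not\equiv0$.

The number of connected components of the fibres of an analytic map, restricted to a compact semianalytic set, is bounded (\cite{BM}, Theorem 3.14; for a modification we need only injectivity outside $E$). So $h$ has bounded multiplicity on $K\cap\{J\ne0\}$. By change of variables,
$$\int_{K\cap g^{-1}(A)}|J|^2\le C|A|$$
for every Borel set $A$, where $|A|$ is Lebesgue measure. For small $\sigma>0$, $|J|^{-2\sigma}$ is integrable on $K$. H\"older's inequality then gives
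$$|K\cap g^{-1}(A)|\le C|A|^{\sigma/(1+\sigma)} .$$
Hence the direct image has a density $v$. Taking $A=\{v>\lambda\}$ gives $|A|\le C\lambda^{-1-\sigma}$, so $v\in L^q$ for $1<q<1+\sigma$.

Now let $\omega_X$ be a Hermitian form on $X$. Over a closed coordinate ball of $M$ we have $\Omega\ge\epsilon\,\omega_X^{m-n}\wedge g^*\omega_0^{n-1}$ for some $\epsilon>0$. So at every regular value $y$ in the ball, hence almost everywhere,
$$g_*\Omega\ge\epsilon\Big(\int_{g^{-1}(y)}\omega_X^{m-n}\Big)\,\omega_0^{n-1}.$$
These fibres are non-empty compact complex submanifolds of a fixed compact set. By Lelong's lower bound for the volume of an analytic set in a ball around one of its points, their volumes are bounded below by a positive constant. Thus $g_*\Omega$ is admissible.
\end{proof}

{\bf Remark.} When $Y$ is compact, finitely many $\Theta_k$ suffice in Proposition \ref{up}. We may take them supported over any given neighborhood of $Y$, and $\Omega$ need only be transverse on that neighborhood. So Theorem 6.2 of \cite{A} holds in all four cases, without its cohomological hypothesis.

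\section{The other values of $p$}

In this section $1\le p\le n-1$ and the center $Y$ is compact, while $M$ is arbitrary. A $p$-plane in $\tM$ is called \emph{degenerate} if $df$ is not injective on it. The degenerate planes lie over $E$ and form a compact set. Every pulled-back $(p,p)$-form vanishes on them.

Condition (3) below is modeled on Fujiki's K\"ahler morphisms \cite{F}. The cut-off of a potential in the proof is adapted from Theorem 5.2 of \cite{A}.

\begin{thm}\label{crit}
Let $f:\tM\to M$ be a proper modification with compact center, and let $\Omega$ be a \Kk{p} form on $M$. The following are equivalent:
\begin{enumerate}
\item $\tM$ is \Kk{p};
\item some neighborhood of $E$ is \Kk{p};
\item on some neighborhood of $E$ there is a ``closed'' $(p,p)$-form $\Phi$ which is positive on every degenerate $p$-plane;
\item there is a \Kk{p} form $\Gamma$ on $\tM$ with $f_*\Gamma$ ``cohomologous'' to $\Omega$.
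\end{enumerate}
\end{thm}

\begin{proof}
Only $(3)\Rightarrow(4)$ needs a proof. Since $f$ is proper, we may assume that $\Phi$ is defined on $f^{-1}(U)$, where $U$ is a neighborhood of $Y$.
\medskip

{\bf Claim.} There are a compactly supported ``closed'' form $\Theta$ on $\tM$ and a smooth form $\alpha$ on $U$, such that $\Theta=\Phi-f^*\alpha$ near $E$ and $f_*\Theta$ is ``exact'' on $M$.
\medskip

Let $\chi\in C_0^\infty(U)$ equal $1$ near $Y$. Suppose first that $\Phi$ is a cycle of kind (a), (b) or (c). By Lemma \ref{sm}, $f_*\Phi=\alpha+DR$ on $U$, with $\alpha$ smooth and $R$ smooth outside $Y$. Then
$$\Theta=\Phi-f^*\big(\alpha+D((1-\chi)R)\big)$$
is a smooth cycle, equal to $\Phi-f^*\alpha$ near $E$, and $f_*\Theta=D(\chi R)$. In particular $\Theta$ has compact support in $f^{-1}(U)$, and we extend it by zero.

This proves the Claim in cases K and PL. In case S, apply it to the cycle (b) and take $(p,p)$-components. In case WK, write $\Phi=\Phi_0+\db\sigma+\de\overline\sigma$ with $d\Phi_0=0$, apply it to $\Phi_0$, and add $\db\sigma'+\de\overline{\sigma'}$, where $\sigma'=(\chi\circ f)\sigma$.
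\medskip

On degenerate planes $\Theta=\Phi>0$. The form $f^*\Omega$ vanishes on these planes and is positive on all the others. Apply Lemma \ref{cpt} to the planes over $\supp\Theta$: for small $\epsilon>0$, the form $\Gamma=f^*\Omega+\epsilon\Theta$ is transverse. It satisfies (4).
\end{proof}

Now let $\pi:\tM\to M$ be the blow-up along a compact connected submanifold $Y$ of codimension $c\ge2$, so that $E$ is a $\P_{c-1}$-bundle over $Y$. Write $\E(\cdot)$ for the double complex of smooth forms, and $\mathcal D'(\cdot)$ for that of currents. We use the blow-up formula in the following form: {\it the map
$$\E(\tM)\longrightarrow\mathcal D'(M)\oplus\E(E)/\pi^*\E(Y),$$
given by push-forward and by restriction, induces isomorphisms in Dolbeault, de Rham, Bott--Chern and Aeppli cohomology.} This is due to Stelzig \cite{St} for compact $M$. For arbitrary $M$, the Dolbeault statement is given by Meng (\cite{Me}, Theorem 1.1). The other three follow from it by an algebraic lemma on bounded double complexes (\cite{St}, Section 2).

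\begin{thm}\label{blow}
If $M$ is \Kk{p}, the blow-up $\tM$ is \Kk{p} if and only if $E$ is \Kk{p}.
\end{thm}

\begin{proof}
Necessity follows by restriction. For the converse, let $\Phi$ be a smooth cycle on $E$ of kind (a), (b) or (c). By the blow-up formula, after taking real parts, there is a smooth cycle $\Theta$ on $\tM$ with $\Theta|_E=\Phi+\pi^*\beta+Dv$, where $\beta$ is a form on $Y$ and $v$ is a form on $E$. Extending $v$ to $\tM$ and subtracting $Dv$, we may assume that $v=0$.

Treating cases S and WK as in the previous proof, we get the following. For a \Kk{p} form $\Phi$ on $E$, there is a ``closed'' $\Theta$ on $\tM$ with $\Theta|_E=\Phi+\pi^*\beta$. This $\Theta$ is positive on the degenerate planes tangent to $E$.

Let $s$ be the canonical section of $\mathcal O(E)$, with any Hermitian norm, and let $\eta$ be a Hermitian form on $\tM$. At the points of $E$,
$$\Xi:=i\ddb(|s|^2\eta^{p-1})=i\ddb|s|^2\wedge\eta^{p-1}.$$
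There $\Xi\ge0$, and $\Xi$ is positive on the $p$-planes not tangent to $E$. By Lemma \ref{cpt}, for large $C$ the form $\Theta+C\Xi$ satisfies condition (3) of Theorem \ref{crit}.
\end{proof}

\begin{cor}\label{center}
Let $M$ be \Kk{p}, and let $\tM$ be its blow-up along $Y$.
\begin{enumerate}
\item If $Y$ is \Kk{q} for all $q$ with $\max(1,p-c+1)\le q\le p-1$, then $\tM$ is \Kk{p}.
\item If $\tM$ is \Kk{p} and $p\ge c$, then $Y$ is \Kk{(p-c+1)}.
\item The condition in {\rm(1)} is also necessary if $c=2$, or if the normal bundle of $Y$ is trivial.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By hypothesis, and by restriction from $M$, $Y$ has \Kk{q} forms $\beta_q$ for $\max(0,p-c+1)\le q\le p$. Let $h$ be a closed real $(1,1)$-form on $E$ which is positive on the fibres. Let $Z_j$ be the compact set of $p$-planes tangent to $E$ on which $d\pi$ has kernel of dimension $\ge j$. It is empty for $j>\min(p,c-1)$.

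For $0\le j\le\min(p,c-1)$, the ``closed'' form $\pi^*\beta_{p-j}\wedge h^j$ vanishes on $Z_{j+1}$ and is positive on $Z_j-Z_{j+1}$. By Lemma \ref{cpt} and descending induction on $j$, some linear combination of these forms is positive on $Z_0$. So $E$ is \Kk{p}, and Theorem \ref{blow} applies.

(2) Integrate a \Kk{p} form along the fibres of $E\to Y$, as in Example 7.3 of \cite{A}.

(3) For $c=2$ use (2). If $E=Y\times\P_{c-1}$, restrict to $Y\times\P_j$ and integrate along $\P_j$, for $1\le j\le\min(p,c)-1$ (compare \cite{A2}, Section 4).
\end{proof}

When $Y$ is a point, or $p=1$, the condition in (1) is automatic. These are Theorems 3.1 and 3.2 of \cite{A}.

\section{Examples and remarks}

Moishezon manifolds satisfy the $\ddb$-Lemma \cite{DGMS}. On such a manifold, a null-homologous effective $p$-cycle $Z\ne0$ defines an $i\ddb$-exact current, so every $\ddb$-closed $(p,p)$-form has integral zero on $Z$. Such a cycle therefore excludes all four \Kk{p} properties.
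\medskip

{\bf Example 6.1.} Hironaka's threefold $X_H$ is a modification of $\P_3$ carrying a null-homologous effective $1$-cycle $Z$ (see \cite{A}, 7.1). For $1\le p\le n-2$, the cycle $Z\times\P_{p-1}$ shows that $X_H\times\P_{n-3}$ is not \Kk{p}. This manifold is a modification of a projective manifold, and being Moishezon it also has a projective modification. So both implications of Theorem \ref{main} fail for every $p\le n-2$.
\medskip

The next construction extends to higher dimension the classical non-projective small resolutions of nodal threefolds.

\setcounter{thm}{1}
\begin{thm}\label{ex}
Let $n\ge3$ and $m=\lfloor(n-1)/2\rfloor$. There is a Moishezon manifold $X$ of dimension $n$ which is $p$-K\"ahler if $p$ is even or $p>m$, and is not $p$-pluriclosed if $p$ is odd and $p\le m$. In particular, for $n\ge7$, $X$ is $2$-K\"ahler but not $3$-K\"ahler.
\end{thm}

\begin{proof}
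{\it The manifold.} Put $l=n-1-m\ge m$, and regard $\C^{m+1}$ as a subspace of $\C^{l+1}$. Let $\mathcal C$ be the $n$-dimensional cone of $(m+1)\times(l+1)$ matrices of rank $\le1$. Each $A\ne0$ in $\mathcal C$ can be written $A=xy^T$, with well-defined $[x]\in\P_m$ and $[y]\in\P_l$.

The quadratic form $(\sum_{j=0}^mA_{jj})^2$ takes the value $|x|^4$ at $x\overline x^T$. By Bertini's theorem, it has a small perturbation $F$ such that $\{F=0\}$ cuts $\mathcal C-\{0\}$ transversally and $\mathrm{Re}\,F(x\overline x^T)>0$ for all $x\ne0$. Consider the projective variety
$$H=\{[u:A:v]\ :\ A\in\mathcal C,\ uv=F(A)\}\subset\P_N .$$
The open sets $\{u\ne0\}$ and $\{v\ne0\}$ are isomorphic to $\mathcal C$, by $A/u$ and $A/v$. By transversality, $H$ is smooth where $u=v=0$. So $H$ is irreducible, and its only singular points are $O_+=[1:0:0]$ and $O_-=[0:0:1]$.

The cone $\mathcal C$ has two small resolutions: the pairs $(A,[x])$ with the columns of $A$ in the line $[x]$, and the pairs $(A,[y])$ with the rows of $A$ in the line $[y]$. They are vector bundles over $\P_m$ and $\P_l$. Use the first at $O_+$ and the second at $O_-$. We obtain a Moishezon manifold $X$ and a holomorphic map $g:X\to\P_N$. It contracts $Z_+\simeq\P_m$ and $Z_-\simeq\P_l$ to $O_+$ and $O_-$, and is an immersion elsewhere.
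\medskip

{\it The $p$-K\"ahler forms.} The forms $\omega_x=i\ddb\log|x|^2$ and $\omega_y=i\ddb\log|y|^2$ are smooth on $X-Z_-$ and $X-Z_+$ respectively. On $\{v\ne0\}-Z_-$ their sum is $i\ddb\log|A/v|^2$. Take cut-off functions $\chi_\pm$, equal to $1$ near $Z_\pm$, with disjoint compact supports in $\{u\ne0\}$ and $\{v\ne0\}$ respectively. Put
$$\beta=\omega_x+i\ddb\big(\chi_+|A/u|^2-\chi_-|A/v|^2-\chi_-\log|A/v|^2\big).$$
Near $Z_+$, $\beta=\omega_x+i\ddb|A/u|^2$ is positive definite. Near $Z_-$, $\beta=-\omega_y-i\ddb|A/v|^2$ extends smoothly and is negative definite. So $\beta$ is a smooth closed real $(1,1)$-form on $X$.

If $p$ is even, the closed form $\Phi=\beta^p$ is transverse along $Z_+\cup Z_-$. If $p$ is odd and $p>m$, the same is true for
$$\Phi=-\beta^p+C'\,i\ddb\big(\chi_+|A/u|^2\beta^{p-1}\big)$$
when $C'$ is large. Indeed, along $Z_+$ the last term is $C'\,i\ddb|A/u|^2\wedge\beta^{p-1}$, which is positive on every $p$-plane because none is tangent to $Z_+$. In both cases, by Lemma \ref{cpt}, $\Phi+C\,g^*\omega_{FS}^p$ is a $p$-K\"ahler form for large $C$.
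\medskip

{\it The obstruction.} Using the principal square root, define a map $\P_m\times(0,1)\to X$ by
$$([x],t)\longmapsto\Big[(1-t)^2\ :\ t(1-t)\,\frac{x\overline x^T}{\sqrt{F(x\overline x^T)}}\ :\ t^2\Big].$$
It extends continuously to $t=0$ by $[x]\mapsto[x]\in Z_+$, and to $t=1$ by $[x]\mapsto[\overline x]\in Z_-$. Let $p\le m$, and let $L_\pm\subset Z_\pm$ be linear subspaces of dimension $p$. Complex conjugation has degree $(-1)^p$ on $\P_p$, so the homotopy shows that $L_+$ is homologous to $(-1)^pL_-$. For odd $p$, the effective cycle $L_++L_-$ is thus null-homologous, and $X$ is not $p$-pluriclosed.
\end{proof}

{\bf Example 6.3.} The necessary condition (2) of Corollary \ref{center} is not sufficient. Let $Y$ be the $7$-dimensional manifold of Theorem \ref{ex}. It is $2$-K\"ahler and $4$-K\"ahler, but not \Kk{3}. Let $\Omega$ be a $4$-K\"ahler form on $Y$, and $\eta$ a Hermitian form on $Y\times\C^3$. By Lemma \ref{cpt}, for large $C$ the form $\Omega+C\,i\ddb(|z|^2\eta^3)$ is transverse along $Y\times\{0\}$. So $M=Y\times B$ is $4$-K\"ahler, for a small ball $B\subset\C^3$. Here $p=4$, $c=3$, and $Y$ is $(p-c+1)$-K\"ahler. Yet by Corollary \ref{center}(3) the blow-up of $M$ along $Y\times\{0\}$ is not \Kk{4}.
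\medskip

{\bf Remark 6.4.} We give no criterion for $p\le n-2$ when the center is not compact. Theorem \ref{ex} also leaves the Alessandrini--Bassanelli conjecture undecided in dimensions $4$, $5$, $6$, and it does not tell whether $(n-2)$-K\"ahler manifolds are balanced.

\end{document}
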